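\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\Bo}{B_{\so}}
\newcommand{\Bs}{B_{\spn}}
\newcommand{\Ver}{\mathbb M}
\newcommand{\kk}{\mathsf k}
\newcommand{\kb}{\bar{\mathsf k}}
\newcommand{\Eu}{\mathcal E}
\newcommand{\wg}{\mathord{>}}
\newcommand{\wl}{\mathord{<}}
\newcommand{\wo}{\mathord{\circ}}
\newcommand{\wx}{\mathord{\times}}
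\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}

\title[Modules for orthosymplectic coideal subalgebras]{Finite dimensional modules for orthosymplectic quantum supersymmetric pair subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the finite dimensional irreducible modules of the coideal subalgebra of $U_q(\gl_{m|2n})$ which quantises $\osp_{m|2n}$, for all $m,n$ and every $q$ which is not a root of unity, and we determine their characters. The main tool is a Jucys--Murphy operator whose spectrum we compute on Verma modules. The integral modules have the classical characters and Cartan matrix. All other irreducible modules, including infinite series without a classical limit, satisfy a Kac--Weyl character formula.
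\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The finite dimensional representations of the orthosymplectic Lie superalgebra are in general not semisimple, but they are well understood. Kac classified the irreducible ones \cite{Kac}, and the indecomposable projective ones are described by cup diagrams \cite{GS}, \cite{ES}. We consider the quantisation which arises from viewing $\osp_{m|2n}$ as a symmetric subalgebra of $\gl_{m|2n}$. Our aim is to \emph{classify its finite dimensional irreducible modules} and to find their \emph{characters}.

Shen and Wang \cite{ShW} extended the quantum symmetric pairs of Letzter \cite{Le} and Kolb \cite{Ko} to basic Lie superalgebras. In type AI--II they obtained a coideal subalgebra $B\subset U_q(\gl_{m|2n})$ which deforms $U(\osp_{m|2n})$ and is in Schur duality with the $q$-Brauer algebra. Serre presentations in type A were found in \cite{CS}. Salmasian, Savage and Shen \cite{SSS} described the morphisms between tensor powers of the natural module by diagrams, and asked for an extension of their calculus beyond tensor modules.

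The classification is known in the two purely even cases. For $n=0$ one obtains the nonstandard deformation $U_q'(\so_m)$, which was treated by Iorgov and Klimyk \cite{IK} and by Wenzl \cite{We}. It has a \emph{nonclassical} series of modules which are singular at $q=1$. The case $m=0$ is due to Molev \cite{Mo}; see also \cite{Wa}. To our knowledge the problem has been open in the super case. Here complete reducibility fails, and the limit $q\to1$ sees neither the nonclassical modules nor algebraic values of $q$.

We now state the results. Let $q\in\C^*$ not be a root of unity, and let $B$ belong to the Satake diagram
\[
\underset{1}{\circ}-\cdots-\underset{m-1}{\circ}-\underset{m}{\otimes}-\underset{m+1}{\bullet}-\circ-\bullet-\cdots-\circ-\underset{m+2n-1}{\bullet}.
\]
It contains commuting subalgebras $\Bo=U'_q(\so_m)$ and $\Bs=U'_q(\spn_{2n})$, and the black nodes provide a torus of rank $n$. To a finite dimensional irreducible $\Bo$-module $M$ and a weight $\nu\in\Z^n$ we attach an irreducible highest weight module $L(M,\nu)$. We call $M$ \emph{integral} if it is the deformation $M_\lambda$ of the $\so_m$-module of highest weight $\lambda\in\Z^{\lfloor m/2\rfloor}$. In this case $r(M)$ denotes the number of nonzero entries of $\lambda$. Otherwise we put $r(M)=\lfloor m/2\rfloor$.

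\begin{thmintro}[Classification]\label{A}
Let $m,n\ge1$. The module $L(M,\nu)$ is finite dimensional if and only if
\[
\nu_1\ge\nu_2\ge\dots\ge\nu_n\ge r(M).
\]
The twists of these modules by $2^n$ sign automorphisms form a complete and irredundant list of the finite dimensional irreducible $B$-modules, up to parity shift.
\end{thmintro}

The characters behave quite differently in the integral and in the non-integral case. Put $\rho=(n,\dots,1)$ and $a=\nu+\rho-(\frac m2,\dots,\frac m2)$.

\begin{thmintro}[Characters]\label{B}
Let $L(M,\nu)$ be finite dimensional.
\begin{enumerate}
\item If $M=M_\lambda$ is integral, then $L(M,\nu)$ decomposes over $\Bo\otimes\Bs$ exactly as the irreducible $\osp_{m|2n}$-module of highest weight $(\nu|\lambda)$ decomposes over $\so_m\oplus\spn_{2n}$. The category of integral modules has enough projectives, and its Cartan matrix is that of the supergroup $\operatorname{SOSp}(m|2n)$.
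\item If $M$ is not integral, then the character is given by the Kac--Weyl formula \eqref{typical}, and
\[
\dim L(M,\nu)=2^{mn}\dim M\prod_{k}\frac{a_k}{\rho_k}\prod_{k<l}\frac{a_k^2-a_l^2}{\rho_k^2-\rho_l^2}.
\]
For $m\neq2$ these modules generate a semisimple direct summand of the category of all finite dimensional $B$-modules.
\end{enumerate}
\end{thmintro}

For example, the four nonclassical characters of $U'_q(\so_3)$ give four irreducible modules of dimension $4$ for $(m,n)=(3,1)$.

In Section \ref{S:PBW} we prove a PBW theorem and construct Verma modules. In Section \ref{S:JM} we use two solutions of the reflection equation to define a \emph{Jucys--Murphy operator} on $X\otimes V$, for an arbitrary $B$-module $X$. The two solutions are triangular in opposite directions. This allows us to compute the spectrum without knowing the centre of $B$. The resulting translation functors settle the non-integral case in Section \ref{S:nonint}. In Section \ref{S:int} we use them to construct all indecomposable projective integral modules. The strategy and the combinatorics there come from the classical theory in \cite{GS}, \cite{ES}, but we need different proofs of indecomposability. We compare characters and Cartan matrices, and do not claim an equivalence of categories.

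\section{Preliminaries on quantum supersymmetric pairs}

\begin{notation}
We fix $m,n\ge0$ and put $N=m+2n$, $d=m-2n$ and $r=\lfloor m/2\rfloor$. The number $q\in\C^*$ is not a root of unity, and we fix a square root of it. We write
\[
[\mu;j]=\frac{q^j\mu-q^{-j}\mu^{-1}}{q-q^{-1}},\qquad [j]=[1;j],\qquad [j]_+=[\sqrt{-1};j].
\]
Tensor products and flips obey the sign rule.
\end{notation}

\subsection{The quantum supergroup}
Let $V=V_{\bar0}\oplus V_{\bar1}$ have a basis $v_1,\dots,v_N$ of weights $\epsilon_1,\dots,\epsilon_N$, where the first $m$ vectors are even. The $\epsilon_a$ are orthogonal, with $(\epsilon_a,\epsilon_a)=1$ for $a\le m$ and $-1$ otherwise. Put $\alpha_i=\epsilon_i-\epsilon_{i+1}$. The Hopf superalgebra $U=U_q(\gl_{m|2n})$ has generators $E_i,F_i,D_a^{\pm1}$, with $E_iv_{i+1}=v_i$, $F_iv_i=v_{i+1}$ and $D_av_b=q^{(\epsilon_a,\epsilon_b)}v_b$. The $D_a$ are grouplike, and for $K_i=D_iD_{i+1}^{-1}$ we have
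\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.
\]
Define root vectors by $F_{a,a+1}=F_a$ and
\begin{equation}\label{roots}
F_{ab}=F_aF_{a+1,b}-q^{(\alpha_a,\alpha_{a+1})}F_{a+1,b}F_a\qquad(a+1<b).
\end{equation}
We use the triangular decomposition $U=U^-U^0U^+$ and the following standard facts, see \cite{KT}, \cite{Ya}, \cite{Zh}, \cite{An}.

\smallskip
\noindent(U1) The ordered monomials in the $F_{ab}$ form a basis of $U^-$. Here and below, an odd generator occurs at most once in an ordered monomial. The odd $F_{ab}$ square to zero. Two root vectors commute up to a nonzero scalar, with two exceptions: the relation for $F_{ab},F_{bc}$ also involves $F_{ac}$, and for $a<b<c<e$ the relation for $F_{ac},F_{be}$ also involves $F_{ae}F_{bc}$. For $b>m$ the elements $F_{1b},\dots,F_{mb}$ generate a copy of the quantum exterior algebra $\bigwedge V_{\bar0}^*$, where $U_q(\gl_m)$ acts by $u\triangleright y=\sum u_{(2)}yS^{-1}(u_{(1)})$.

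\smallskip
\noindent(U2) For $y\in U^+$ write $\Delta(y)=y\otimes1+\sum_i\partial_i(y)K_i\otimes E_i+\cdots$. Only the scalars are killed by all $\partial_i$.

\smallskip
\noindent(U3) For any $U$-module $Y$ and any tensor product $Y'$ of copies of $V$ and $V^*$ there are natural braidings $c_{Y,Y'}$ and $c_{Y',Y}$ satisfying the hexagon identities. On a product of highest weight vectors of weights $\lambda,\mu$ they act as $q^{(\lambda,\mu)}$ times the flip. For $Y'=V,V^*$ they are, up to the flip, triangular matrices over $U$. The diagonal block for an interval of indices is the corresponding matrix for the smaller quantum supergroup. The map $c=c_{V,V}$ satisfies $(c-q)(c+q^{-1})=0$. Its $q$-eigenspace $S^2V$ has the weights $2\epsilon_a$ for $a\le m$ and $\epsilon_a+\epsilon_b$ for $a<b$, each once. Finally, $c_{V,V^*}c_{V^*,V}-1$ factors through $\ev\colon V^*\otimes V\to\C$, and
\[
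\ev\circ\, c_{V,V^*}c_{V^*,V}=q^{-2d}\ev.
\]

\subsection{The coideal subalgebra}
The nodes $j_k=N-2k+1$, $1\le k\le n$, are \emph{black}, and the others are \emph{white}. Let $U_\bullet$ be generated by $E_j,F_j,K_j^{\pm1}$ for black $j$, with the usual subalgebras $U_\bullet^+\subset U_\bullet^{\ge0}$. The white nodes cut the index set into \emph{blocks}
\[
\{1\},\dots,\{m\},\{m+1,m+2\},\dots,\{N-1,N\},
\]
and accordingly $V=\bigoplus_sV^s$.

For white $i$ let $\mathfrak r_i=\ad(U_\bullet^+)E_i$, where $\ad(u)y=\sum u_{(1)}yS(u_{(2)})$. This space has one basis vector of weight $\epsilon_a-\epsilon_b$ for each $a$ in the block of $i$ and each $b$ in the block of $i+1$. These vectors act on $V$ as nonzero multiples of matrix units. Moreover,
\begin{equation}\label{coprodr}
\Delta(y)\in y\otimes1+U_\bullet^{\ge0}K_i\otimes\mathfrak r_i\qquad\text{for }y\in\mathfrak r_i.
\end{equation}
Let $E_i^\bullet\in\mathfrak r_i$ be obtained from $E_i$ by applying $\ad(E_j)$ for each black neighbour $j$ of $i$.

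\begin{definition}
The algebra $B\subset U$ is generated by $U_\bullet$ and the elements $B_i=F_i+q^{-1}E_i^\bullet K_i^{-1}$ for white $i$. We put $B_j=F_j$ for black $j$. The subalgebra $\Bo$ is generated by the $B_i$ with $i<m$, and $\Bs$ by $U_\bullet$ and the $B_i$ with $i>m$.
\end{definition}

Up to conventions, this is the algebra of \cite{ShW}. The coefficients $q^{-1}$ can be changed to arbitrary nonzero scalars by rescaling the white generators of $U$. By \eqref{coprodr},
\begin{equation}\label{coprodB}
\Delta(B_i)\in B_i\otimes K_i^{-1}+U_\bullet^{\ge0}\otimes U.
\end{equation}
Hence $B$ is a right coideal, and $X\otimes Y$ is a $B$-module for each $B$-module $X$ and $U$-module $Y$.

\begin{lem}\label{gamma}
There is a $B$-invariant vector $\gamma=\sum_s\gamma_s\in S^2V$ with each $\gamma_s\in V^s\otimes V^s$ nondegenerate. There is a block diagonal $B$-isomorphism $g\colon V\to V^*$, and $\beta=\ev\circ(g\otimes1)$ satisfies $\beta c=q\beta$.
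\end{lem}
\begin{proof}
The line $S^2V\cap(V^s\otimes V^s)$ is spanned by a nondegenerate $U_\bullet$-invariant vector $\gamma_s$. Let the white node $i$ separate the blocks $s$ and $s+1$. Then $B_i\gamma=F_i\gamma_s+q^{-1}E_i^\bullet K_i^{-1}\gamma_{s+1}$. Both summands are nonzero, the second by \eqref{coprodr}. They lie in the same weight space of $S^2V$, so we can rescale the $\gamma_s$ successively to make them cancel.

The map $V^*\to V\otimes V\otimes V^*\to V$ defined by $\gamma$ is $B$-linear and bijective. Let $g$ be its inverse. The form $\beta$ is block diagonal and $U_\bullet$-invariant, so it kills the $(-q^{-1})$-eigenspace of $c$.
\end{proof}

A \emph{weight module} is a $B$-module $X=\bigoplus_{\nu\in\Z^n}X_\nu$ such that $K_{j_k}$ acts on $X_\nu$ by $q^{-\nu_k}$. We give $X_\nu$ the parity of $\sum\nu_k$. Thus $v_{j_k}$ and $v_{j_k+1}$ have weights $\delta_k$ and $-\delta_k$, where $\delta_1,\dots,\delta_n$ is the standard basis. All generators of $B$ are homogeneous. The \emph{height} of $\nu$ is $\sum_k\nu_k\rho_k$.

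\begin{rem}[Sign automorphisms]\label{signs}
For any choice of $n$ signs, $U$ has an automorphism with $D_{j_k}\mapsto\pm D_{j_k}$ which fixes the other $D_a$ and all $F_i$, and multiplies $E_i$ by the same sign as $K_i$. After rescaling the white generators with $i\ge m$, it preserves $B$ and fixes $\Bo$. By the representation theory of $U_q(\mathfrak{sl}_2)$, each finite dimensional $B$-module is uniquely a direct sum of twists of weight modules, up to parity shifts. From now on we only consider weight modules.
\end{rem}

\subsection{The orthogonal part}
For $m\le1$ we have $\Bo=\C$, and the trivial module is integral. For $m=2$ we have $\Bo=\C[B_1]$, and the integral module $M_\lambda$ is the character $B_1\mapsto[\lambda]$, $\lambda\in\Z$. In general $\Bo$ is the algebra $U'_q(\so_m)$ of \cite{IK}, \cite{We}. Write $\chi_\lambda$ for the irreducible characters of $\so_m$, and let $\bar\lambda$ be $\lambda$ with its last entry negated.

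\begin{thm}[Iorgov--Klimyk, Wenzl]\label{IKW}
Let $m\ge3$. Finite dimensional $\Bo$-modules are semisimple, and $B_1,B_3,\dots,B_{2r-1}$ act diagonalisably on them. The irreducible modules $M$ form two series.
\begin{enumerate}
\item The classical modules $M_\lambda$ are labelled by the dominant weights $\lambda\in\Z^r\cup(\Z+\frac12)^r$. The joint eigenvalues are of the form $([\omega_i])_i$, and the eigenspaces $M(\omega)$ satisfy $\sum_\omega\dim M(\omega)e^\omega=\chi_\lambda$.
\item The nonclassical modules are labelled by $m-1$ signs and a dominant $\lambda\in(\Z+\frac12)^r$ with $\lambda_r>0$. The joint eigenvalues are of the form $(\varepsilon_i[\omega_i]_+)_i$, with fixed signs $\varepsilon_i$. The sum $\sum_\omega\dim M(\omega)e^\omega$ over all $\omega\in(\Z+\frac12)^r$ is $\chi_\lambda$ for odd $m$ and $\chi_\lambda+\chi_{\bar\lambda}$ for even $m$.
\end{enumerate}
\end{thm}
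Semisimplicity and the classification are proved in \cite{IK}, and the weight multiplicities in \cite{We}.

\section{PBW theorem and Verma modules}\label{S:PBW}

\subsection{A basis and a maximality property}
Define $B_{ab}\in B$ by \eqref{roots}, with $B_i$ in place of $F_i$. The \emph{PBW generators} are the $B_{ab}$, together with $E_j,K_j^{\pm1}$ for black $j$. Those of weight zero are the $K_j^{\pm1}$ and the $B_{ab}$ with $b\le m$. The odd ones have the weights $\pm\delta_k$, each $m$ times. The weights of the others are the roots of $\spn_{2n}$, each once. The \emph{degree} of a product of PBW generators is the pair $(\sum(b-a),-\sum(b-a)^2)$, summed over its factors $B_{ab}$. Degrees are ordered lexicographically.

For generic $q$ a basis theorem is proved in \cite{ShW}. We adapt Letzter's leading term argument, since we also need part (2) below.

\begin{thm}[PBW basis]\label{PBW}
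\begin{enumerate}
\item For any ordering of the PBW generators, the ordered monomials form a basis of $B$. Modulo terms of smaller degree, the generators commute up to nonzero scalars and the odd ones square to zero.
\item The algebra $B$ contains every right coideal of $U$ which acts on $\gamma$ by the counit.
\end{enumerate}
\end{thm}
\begin{proof}
The sum $A$ of all coideals as in (2) is a right coideal subalgebra containing $B$. We first show that $A\cap U^0U^+=U_\bullet^{\ge0}$.

By the coideal property, this intersection is spanned by elements $yD$, where $y\in U^+$ and $D$ is a monomial in the $D_a^{\pm1}$. With $yD$ it also contains each $\partial_i(y)K_iD$. Write $y=y'+y''$, where $y''\in U_\bullet^+$ and all components of $y'$ have positive degree in the white generators. Suppose that $y'\neq0$, and choose $yD$ such that $y'$ has the least possible degree in the $E_i$. Then $\partial_i(y')\in U_\bullet^+$ for all $i$. So $y'$ is killed by the black $\partial_j$, and it has white degree one by (U2).

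The part of $U^+$ of white degree one is $\bigoplus_i\mathfrak r_i\otimes U_\bullet^+$. By \eqref{coprodr} the black $\partial_j$ act only on the second factor, so $y'\in\bigoplus_i\mathfrak r_i$. The component of $yD\gamma$ in $V^s\otimes V^{s+1}$ vanishes. By \eqref{coprodr} it is a nonzero multiple of $(y'\otimes1)\gamma_{s+1}$. Thus $y'$ kills $V$, and $y'=0$, a contradiction. Hence $y\in U_\bullet^+$. Applying black $\partial_j$ to $y\ne0$, we find that $D$ times a monomial in the black $K_j$ fixes $\gamma$. Since $q$ is not a root of unity, $D\in U_\bullet^{\ge0}$.

Let $F_J$ run through the basis (U1), let $|J|$ be its degree in the $F_i$, and let $B_J$ be the corresponding monomial in the $B_{ab}$. Then
\begin{equation}\label{leading}
B_J-F_J\in\sum_{|J'|<|J|}F_{J'}U^0U^+.
\end{equation}
So each $u\in A$ is uniquely of the form $\sum B_Ju_J$ with $u_J\in U^0U^+$. Choose $J$ with $u_J\ne0$ and $|J|$ maximal. Apply to the second factor of $\Delta(u)$ the functional which extracts the coefficient of $F_J$ and then takes the counit. The result is $u_J$, up to the sign rule. Hence $u_J\in A\cap U^0U^+=U_\bullet^{\ge0}$. Subtracting $B_Ju_J$ and repeating gives $A=\bigoplus_JB_JU_\bullet^{\ge0}=B$.

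This proves (2), and the basis in (1) for one ordering. The commutation rules follow from (U1) and \eqref{leading}. They give all other orderings by induction on the degree.
\end{proof}

\subsection{Verma modules and characters}
The generators of positive height need not generate a subalgebra of the expected size. We therefore proceed as for finite $W$-algebras \cite{BGK}. Let $B^0=\Bo\otimes\C[K_{j_1}^{\pm1},\dots,K_{j_n}^{\pm1}]$, and let $I$ be the left ideal generated by all homogeneous elements of positive height.

\begin{definition}
Let $M$ be a finite dimensional $\Bo$-module, viewed as a $B^0$-module of weight $\nu$. The \emph{Verma module} is $\Ver(M,\nu)=(B/I)\otimes_{B^0}M$. For a finite dimensional weight module $Z$ over $\Bo\otimes\Bs$ we put $\Ind Z=B\otimes_{\Bo\otimes\Bs}Z$.
\end{definition}

Let $\mathcal O$ be the category of weight modules in which, for each $h$, the weight spaces of height at least $h$ have finite total dimension. Let $\mathsf K$ be the Grothendieck group of finite dimensional $\Bo$-modules. Tensoring with $\bigwedge^iV_{\bar0}^*$ defines commuting operators $\Lambda_i$ on $\mathsf K$. For $X\in\mathcal O$ put $\ch X=\sum_\nu z^\nu[X_\nu]$. With $W$ the Weyl group of $\spn_{2n}$, set
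\[
R_0=\sum_{w\in W}\operatorname{sgn}(w)z^{w\rho},\qquad
R_1=\prod_{k=1}^n\sum_{i=0}^m z_k^{m/2-i}\Lambda_i,\qquad
R_1^\vee=\prod_{k=1}^n\sum_{i=0}^m z_k^{i-m/2}\Lambda_i.
\]
As in the introduction, $a_k=\nu_k+\rho_k-\frac m2$.

\begin{prop}\label{Verma}
\begin{enumerate}
\item The module $\Ver(M,\nu)$ is the direct sum of the copies $y\otimes M$ of $M$, where $y$ runs through the ordered monomials in the generators of negative height.
\item We have $\ch\Ver(M,\nu)=R_0^{-1}R_1z^a[M]$ and $\ch\Ind Z=R_1R_1^\vee\ch Z$.
\item The module $\Ver(M,\nu)\otimes V$ has a filtration, stable under all endomorphisms, with subquotients $\Ver(M\otimes V_\eta,\nu+\eta)$ for $\eta=\delta_1,\dots,\delta_n,0,-\delta_n,\dots,-\delta_1$. The first of these is a submodule.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Put the generators of negative height first and those of positive height last. Let $I'$ be the span of the ordered monomials which contain a positive generator. It contains all elements of positive height. To see that $I=I'$, take a product of generators ending in a positive one, and sort it using Theorem \ref{PBW}. Each correction term has smaller degree and can again be written with a positive last factor. Indeed, the last factor only ever interacts with a positive neighbour, and then the correction has positive height. By induction the product lies in $I'$.

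(2) Filter $U$ by the degree in the $F_i$ with $i\ge m$. For $b>m$ the leading term of $B_{ab}$ is $F_{ab}$. This is clear for $a\ge m$. For $a<m$ it follows by descending induction, because $B_ay-K_a^{-1}yK_aB_a=B_a\triangleright y$ and $E_a\triangleright F_{a+1,b}=0$. For $u\in\Bo$ we have $uy=\sum(u_{(2)}\triangleright y)u_{(1)}$, and $u$ commutes with $\Bs$. By (U1), each set $F_{1b},\dots,F_{mb}$ therefore contributes a tensor factor $\bigwedge V_{\bar0}^*$ to the associated graded $\Bo$-module. Now use (1) and Theorem \ref{PBW}.

(3) By \eqref{coprodB}, $\Delta(B_J)$ is $B_J$ tensored with a monomial in the $K_i^{-1}$, plus terms whose first factor has smaller degree in the $F_i$. By induction on this degree, $\Ver(M,\nu)\otimes V$ is spanned by the negative monomials applied to $M\otimes V$. Filter it by the submodules generated by all vectors of height at least $h$, for decreasing $h$. The subquotients are then quotients of the stated Verma modules. They are equal to them by counting dimensions of weight spaces.
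\end{proof}

For irreducible $M$, a proper submodule of $\Ver(M,\nu)$ misses the weight $\nu$. So there is a unique irreducible quotient $L(M,\nu)$. Looking at a weight space of maximal height shows that each finite dimensional irreducible weight module is $L(M,\nu)$ for a unique pair $(M,\nu)$. In particular, irreducible characters are linearly independent.

\begin{definition}
The \emph{Verma expansion} of $X\in\mathcal O$ is $\widehat X=R_0R_1^{-1}\ch X$, where $R_1^{-1}$ is expanded in the $z_k^{-1}$. Thus the Verma expansion of $\Ver(M,\nu)$ is $z^a[M]$.
\end{definition}

\section{The Jucys--Murphy operator and translation functors}\label{S:JM}

\subsection{Two solutions of the reflection equation}
For a $U$-module $Y$ we define $B$-isomorphisms $Y\otimes V\to Y\otimes V^*$ by
\[
\kk_Y=c_{V^*,Y}\,(g\otimes1)\,c_{Y,V},\qquad
\kb_Y=c_{Y,V^*}^{-1}\,(g\otimes1)\,c_{V,Y}^{-1}.
\]
They are given by matrices over $U$, which in the even case go back to Noumi \cite{No}. By (U3) they are block triangular in opposite directions. For an interval of blocks, their diagonal parts are the matrices $\kk,\kb$ of the smaller pair. For a single block these parts and their inverses have entries in $U_\bullet$, since the factors $D_a^{\pm1}$ from the two braidings combine to powers of $K_j$ or cancel. The hexagon identities give
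\begin{equation}\label{fusion}
\kk_{Y\otimes Y'}=(1\otimes c_{V^*,Y'})(\kk_Y\otimes1)(1\otimes c_{Y',V}),
\end{equation}
and similarly for $\kb$, with inverse braidings.

On $Y\otimes V\otimes V$ put $H=1\otimes c$, $e=(1\otimes\ev)(\kk_Y\otimes1)$ and $\bar e=(1\otimes\ev)(\kb_Y\otimes1)$. If $s_1,s_2$ denote the braidings of adjacent factors, then $e=(\beta\otimes1)s_2^{-1}s_1$ and $\bar e=(\beta\otimes1)s_2s_1^{-1}$. The braid relation and Lemma \ref{gamma} give
\begin{equation}\label{caps}
eH=q\bar e.
\end{equation}

\begin{lem}
The matrices $\kk^{\pm1}$ and $\kb^{\pm1}$ have entries in $B$.
\end{lem}
\begin{proof}
By \eqref{caps} the entries of $\kk$ and $\kb$ span the same space, which is a right coideal by \eqref{fusion}. One of the two matrices, say $\kk'$, acts on $Y\otimes V^1$ through its first diagonal block. That block has entries in $U_\bullet$, so $\kk'_{V\otimes V}(\gamma\otimes v)=\gamma\otimes gv$ for $v\in V^1$. Both sides are $B$-linear in $v$, and $V^1$ generates $V$. Hence this holds for all $v$, and Theorem \ref{PBW}(2) applies. The claim for the inverses follows by triangularity.
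\end{proof}

Thus $\kk_X,\kb_X$ are natural $B$-isomorphisms for every $B$-module $X$. Formulas \eqref{fusion} and \eqref{caps} remain valid for $Y=X$, since they are identities between matrices over $B$.

\begin{definition}
Let $J_X=\kb_X^{-1}\kk_X$. The \emph{Jucys--Murphy operator} on $X\otimes V$ is $x_X=q^{d-1}J_X$. For $X\in\mathcal O$ and $c\in\Z+\frac{m+1}2$, let $\Theta_cX$ be its generalised $q^{2c}$-eigenspace. The exact functors $\Theta_c$ are the \emph{translation functors}.
\end{definition}

On $X\otimes V\otimes V$ we write $x_1=x_X\otimes1$ and $x_2=x_{X\otimes V}$, and likewise for $J,\kk,\kb$. By naturality $x_1$ and $x_2$ commute.

\begin{prop}\label{Hecke}
\begin{enumerate}
\item We have $x_2=Hx_1H$ on the kernel of $\bar e$.
\item The functors $\Theta_c$ and $\Theta_{-c}$ are biadjoint.
\item For $c\neq0$ the operator $H$ preserves $\Theta_c^2X$. The operators $H$ and $x_1$ do not commute on any nonzero subquotient of $\Theta_c^2X$ on which they both act.
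\item For each $\Bo$-module $M$ we have $M\otimes\bigwedge^iV_{\bar0}\cong M\otimes\bigwedge^iV_{\bar0}^*$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{fusion}, $J_2=H\kb_1^{-1}(1\otimes c_{V,V^*}c_{V^*,V})\kk_1H$. With (U3) and \eqref{caps} this gives (1), and also
\[
eJ_2=q^{1-2d}eH=q^{2-2d}\bar e.
\]
Since $\bar eJ_1=e$, we obtain $ex_1x_2=e$ and $\bar ex_1x_2=\bar e$. As $\kk$ is invertible, the map $\varphi\mapsto e\circ(\varphi\otimes1)$ is a bijection $\Hom(X,Y\otimes V)\to\Hom(X\otimes V,Y)$. It turns composition with $x_Y$ into composition with $x_X^{-1}$. This proves (2).

Naturality applied to $\kk_X$ gives $\kk_1\kk_{X\otimes V}=\kk_{X\otimes V^*}\kk_1$. By \eqref{fusion} this is the reflection equation, and it implies that $\kk_1\kk_2$ intertwines $c_{V,V}$ and $c_{V^*,V^*}$. Hence $\kk_1\cdots\kk_i$ intertwines the Hecke algebra actions on $X\otimes V^{\otimes i}$ and $X\otimes(V^*)^{\otimes i}$. For $n=0$ this gives (4).

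The same holds for $\kb$, so $H$ commutes with $J_1J_2=(\kb_1\kb_2)^{-1}\kk_1\kk_2$. For $c\ne0$, the generalised $q^{4c}$-eigenspace of $x_1x_2$ is killed by $\bar e$. By (1) it is a module for the affine Hecke algebra. So $H$ commutes there with symmetric polynomials in $x_1,x_2$, and preserves $\Theta_c^2X$. On a subquotient where $H$ and $x_1$ commute, $H^2=x_2x_1^{-1}$ is unipotent. But $H^2$ has only the eigenvalues $q^{\pm2}$.
\end{proof}

\subsection{The spectrum for the orthogonal part}
For a weight $\lambda$ of $\so_m$ put $b_i=\lambda_i+\frac m2-i$, and define $b'$ from $\lambda'$ in the same way.

\begin{lem}\label{orth}
Let $n=0$, and let $M$ be a finite dimensional irreducible $\Bo$-module.
\begin{enumerate}
\item If $M=M_\lambda$ is integral, then each $M\otimes\bigwedge^iV$ decomposes as for $\so_m$. The operator $x$ acts on the summand $M_{\lambda'}$ of $M\otimes V$ by $q^{|b'|^2-|b|^2}$.
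\item If $M$ is not integral, then no composition factor of $M\otimes V$ is integral, and $\Theta_cM=0$ for all $c\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
For $m=1$ we have $x=1$. Let $m=2$, and let $B_1$ act on $M$ by $[\mu;0]$. Since $\Delta(B_1)=B_1\otimes K_1^{-1}+1\otimes B_1$, it acts on $M\otimes V$ by
\[
\begin{pmatrix}q^{-1}[\mu;0]&1\\1&q[\mu;0]\end{pmatrix},
\]
with eigenvalues $[\mu;\pm1]$. This shift of eigenvalues appears in \cite{StWo} for $\mu\in q^\Z$, and in \cite{StW} for general $\mu$.

Let $\mu=q^\lambda$ with $\lambda\in\Z$. The $[\lambda\pm2]$-eigenline of $M\otimes V\otimes V$ is killed by $\bar e$. The operator $H$ acts on it by $q$, because $M\otimes\bigwedge^2V\cong M$. So $J_2=q^2J_1$ there. For $\lambda=0$ we have $J=1$. By induction, $J$ acts on the $[\lambda\pm1]$-eigenline of $M\otimes V$ by $\mu^{\pm2}$. Since $J$ depends polynomially on $[\mu;0]$, its eigenvalues are $\mu^{\pm2}$ for all $\mu$, and they correspond to $[\mu;\pm1]$. This proves the lemma for $m=2$.

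Let $m\ge3$. Split $V$ into the planes $\langle v_{2i-1},v_{2i}\rangle$ and, for odd $m$, a line. By the case $m=2$, tensoring with a plane multiplies the characters of Theorem \ref{IKW} by its classical character. The same then holds for each $\bigwedge^iV$, whose class over $U_q(\mathfrak{sl}_2)^{\otimes r}$ is a polynomial in the planes. This gives the decompositions in (1) and the first claim in (2). It also shows that the summands $M'$ of $M\otimes V$ have distinct labels $\lambda'$. So $J$ acts on each by a scalar $J_{M'}$.

The maps $\kk$ and $\kb$ are block triangular for this splitting. The determinant of $J$ on a joint eigenspace of the $B_{2i-1}$ can therefore be computed from the diagonal blocks:
\begin{equation}\label{det}
\prod_{M'}J_{M'}^{\,\dim M'(\omega)}=\prod_{i,\pm}\bigl(\tau\, q^{\pm2(\omega_i\mp1)}\bigr)^{\dim M(\omega\mp\mathbf e_i)}.
\end{equation}
Here $\mathbf e_i$ are the unit vectors, $\tau=1$ for classical $M$, and $\tau=-1$ for nonclassical $M$. These equations determine the $J_{M'}$, since the characters are unitriangular.

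Consider the $\so_m$-module with the same character as $M$, and the split Casimir operator $\Omega$ on its tensor product with $V$. Its eigenvalues are $\frac12(|b'|^2-|b|^2-m+1)$. Only its Cartan part contributes to the trace on a weight space, and this trace is $\sum_{i,\pm}\pm(\omega_i\mp1)\dim M(\omega\mp\mathbf e_i)$. Comparing with \eqref{det}, we find that $x=q^{m-1}J$ acts on $M'$ by $\tau q^{|b'|^2-|b|^2}$. The one exception is that $x=1$ if $m$ is odd and $\lambda'=\lambda$.

This proves (1). For classical non-integral $M$, the exponent $|b'|^2-|b|^2$ is zero or has the parity of $m$. For nonclassical $M$, no power of $q$ other than $1$ occurs. This proves (2).
\end{proof}

\subsection{The spectrum on Verma modules}
We let $\Theta_c$ act on $\mathsf K$ through the case $n=0$, and define
\begin{equation}\label{theta}
\theta_c(z^a[M])=z^a[\Theta_cM]+\sum_{k:\ a_k=-c-\frac12}z^{a+\delta_k}[M]+\sum_{k:\ a_k=c+\frac12}z^{a-\delta_k}[M].
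\end{equation}

\begin{thm}[Translation of characters]\label{translation}
For $X\in\mathcal O$ we have $\widehat{\Theta_cX}=\theta_c\widehat X$.
\end{thm}
\begin{proof}
In the Grothendieck group of $\mathcal O$, the class of $X$ is a finite combination of Verma modules and of modules whose weights have arbitrarily low height. So we may assume that $X=\Ver(M,\nu)$ with $M$ irreducible. We determine the eigenvalues of $x$ on the subquotients in Proposition \ref{Verma}(3), by induction on $n$. For $n=0$ there is nothing to prove.

Write $V=V'\oplus\langle v_{N-1},v_N\rangle$. Let $X^{(i)}$ be the sum of the weight spaces with first coordinate $\nu_1-i$. Then $X^{(0)}$ is a Verma module for the pair $(m,n-1)$, with parameters $a_2,\dots,a_n$. Let $J'$ be its operator on $X^{(0)}\otimes V'$. The element $E_{N-1}$ kills $X^{(0)}$ and $X^{(1)}$. By (U3), the last diagonal blocks of $\kk$ and $\kb$ act on these spaces tensored with $v_{N-1}$ as $K_{N-1}\otimes g$ and $K_{N-1}^{-1}\otimes g$.

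\emph{The step $\delta_1$.} It follows that $J$ acts on the submodule $\Ver(M,\nu+\delta_1)$ by $t=q^{-2\nu_1}$. Hence $x=q^{-2a_1-1}$ there.

\emph{The step $-\delta_1$.} Apply this to $\nu-\delta_1$. By adjunction there is a nonzero map $\Theta_{a_1-1/2}X\to\Ver(M,\nu-\delta_1)$. Comparing heights, it factors through the last subquotient. So $x=q^{2a_1-1}$ on that subquotient.

\emph{The other steps.} The part of $X\otimes V$ with first coordinate $\nu_1$ is $Z=Z_1\oplus Z_2$, where $Z_1=X^{(0)}\otimes V'$ and $Z_2=X^{(1)}\otimes v_{N-1}$. Let $Z_0=Z\cap\Ver(M,\nu+\delta_1)$. By Proposition \ref{Verma}(2), $Z_0,Z_1,Z_2$ have the same character. Compose $\kk$ and $\kb$ with the inverse of the diagonal part of $\kb$. On $Z$ they become
\[
\kk=\begin{pmatrix}J'&0\\ \psi&y\end{pmatrix},\qquad
\kb=\begin{pmatrix}1&\varphi\\0&1\end{pmatrix},\qquad y=q^2t,
\]
for some $B^0$-linear maps $\varphi,\psi$. (If the triangularity is the opposite one, exchange $\kk$ and $\kb$. This inverts $J,J',t,y$ and does not affect the conclusion.)

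On $Z_0$ we have $\kk=t\kb$. By the second row and the equality of characters, $Z_0$ is the graph of $-\psi/(y-t)$. Identify $Z/Z_0$ with $Z_2$ by $(u_1,u_2)\mapsto u_2+\psi u_1/(y-t)$. The first row and the formula $J(0,u_2)=(-y\varphi u_2,yu_2)$ give
\[
J'=t\Bigl(1-\frac{\varphi\psi}{y-t}\Bigr),\qquad
J|_{Z/Z_0}=y\Bigl(1-\frac{\psi\varphi}{y-t}\Bigr).
\]
The generalised eigenspaces of $\varphi\psi$ and $\psi\varphi$ have the same characters. For the eigenvalue zero this uses $\ch Z_1=\ch Z_2$. So the same holds for $x$ on $Z/Z_0$ and $q^{d+1}J'$ on $Z_1$, and the latter is the Jucys--Murphy operator for $(m,n-1)$. Both spaces are filtered by the Verma modules for $(m,n-1)$ which belong to the steps $\eta\neq\pm\delta_1$. Verma characters are linearly independent, so the induction hypothesis completes the proof.
\end{proof}

\section{Induced modules and the non-integral case}\label{S:nonint}

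\subsection{The symplectic part}
Translation functors give a short proof of what we need for $m=0$. The classification in the next statement is Molev's \cite{Mo}; see also \cite{Wa}.

\begin{prop}\label{symp}
Finite dimensional weight modules over $\Bs$ are semisimple. The irreducible ones, denoted $S_\mu$, are labelled by the partitions $\mu$ with at most $n$ parts and have the characters of the irreducible $\spn_{2n}$-modules.
\end{prop}
\begin{proof}
Let $m=0$, and let $\mathcal S$ be the rational span of all $\widehat X=R_0\ch X$ with $X$ finite dimensional. Because of $U_\bullet$, these polynomials are odd under each substitution $z_k\mapsto z_k^{-1}$. So $\mathcal S\subset\mathbb U^{\otimes n}$, where $\mathbb U$ has the basis $z^p-z^{-p}$, $p\ge1$. The operators $\theta_{\pm(p+1/2)}$ preserve $\mathcal S$ and act as the Chevalley generators of $\mathfrak{sl}_\infty$.

Suppose that $\mathcal S\not\subset\bigwedge^n\mathbb U$. By Schur--Weyl duality, $\mathcal S$ contains a nonzero vector whose weight is a partition $\kappa\neq(1^n)$ of $n$. Its monomials $z^a$ satisfy $\sum|a_k|=\sum p\kappa_p<n(n+1)/2$. But a nonzero multiple of $R_0$ has two monomials whose total degrees differ by at least $n(n+1)$. This contradiction shows that characters are $W$-invariant. So highest weights are dominant.

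Let $S_0$ be the trivial module. If $\mu$ arises from $\mu'$ by adding a box, then for a suitable $c$ the module $S_\mu=\Theta_cS_{\mu'}$ has the required character, and $\Theta_{-c}S_\mu$ has the character of $S_{\mu'}$. By induction $\Theta_{-c}S_\mu$ is irreducible. By adjunction $\Theta_{-c}$ kills no nonzero submodule or quotient of $S_\mu$. So $S_\mu$ is irreducible.

We have $\Ext^1(S_\mu,S_\kappa)=\Ext^1(S_{\mu'},\Theta_{-c}S_\kappa)$, and $\Theta_{-c}S_\kappa$ is irreducible or zero. It therefore suffices to consider $\Ext^1(S_0,S_\mu)$. For $\mu\neq0$ it equals $\Ext^1(\Theta_{-c}S_0,S_{\mu'})=0$. It vanishes for $\mu=0$ too, since all $B_i$ and $E_j$ have nonzero weight.
\end{proof}

It follows that every finite dimensional weight module over $B$ has a $W$-invariant character.

\subsection{Euler characteristics}
Put $\det=\Lambda_m$. Proposition \ref{Hecke}(4) gives $\Lambda_{m-i}=\det\cdot\Lambda_i$. For the algebra $B$ the operator $\det$ is the identity. We keep track of it because it becomes a nontrivial involution for the extension of $B$ used in Section \ref{S:int}. Let $s(w)$ be the number of sign changes in $w\in W$, and put
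\[
\Eu(a,M)=\sum_{w\in W}\operatorname{sgn}(w)\,z^{wa}\,{\det}^{s(w)}[M].
\]
The operators $\theta_c$ commute with this antisymmetrisation. By Propositions \ref{Verma} and \ref{symp}, the Verma expansion of $\Ind(M\boxtimes S_\mu)$ is
\begin{equation}\label{indhat}
R_1^\vee\sum_{w\in W}\operatorname{sgn}(w)z^{w(\mu+\rho)}[M]
=\sum_{i\in\{0,\dots,m\}^n}\Eu\bigl((\mu_k+\rho_k+i_k-\tfrac m2)_k,\ \Lambda_{i_1}\cdots\Lambda_{i_n}M\bigr).
\end{equation}

\begin{lem}\label{seed}
Let $M$ be irreducible, and let $a_n$ and all $a_k-a_{k+1}$ be sufficiently large. Then $\Eu(a,M)$ is the Verma expansion of a module obtained from some $\Ind({\det}^nM\boxtimes S_\mu)$ by translation functors.
\end{lem}
\begin{proof}
Choose $\mu$ with $\mu_k+\rho_k+\frac m2=a_k-1$, and apply $\Theta_{1/2-a_k}$ for $k=1,\dots,n$. For large $a$ these functors kill the finitely many $\Bo$-modules occurring in \eqref{indhat}. So the $k$th one can only raise a coordinate $a_k-1$ to $a_k$. Since the gaps are large, only the term $i=(m,\dots,m)$ survives.
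\end{proof}

\subsection{Non-integral modules}

\begin{thm}[Non-integral irreducibles]\label{nonint}
Let $M$ be irreducible and not integral. Then $L(M,\nu)$ is finite dimensional if and only if $a_1>\dots>a_n>0$. In this case
\begin{equation}\label{typical}
\ch L(M,\nu)=\frac{R_1}{R_0}\sum_{w\in W}\operatorname{sgn}(w)\,z^{wa}[M].
\end{equation}
If $m\neq2$, then $L(M,\nu)$ is projective among finite dimensional modules.
\end{thm}
\begin{proof}
By Lemma \ref{orth}(2), only non-integral $\Bo$-modules occur below. For $c\neq0$ the first term in \eqref{theta} is therefore absent.

Let $L=L(M,\nu)$ be finite dimensional. All coordinates of the exponents in $\widehat L$ are bounded above. For large $p$, both operators $\theta_{\pm(p+1/2)}$ kill $\widehat L$. Their commutator multiplies each monomial of $\widehat L$ by the difference between the numbers of its coordinates equal to $-p$ and to $-p-1$. These numbers thus agree for all large $p$, so they vanish. Hence $\widehat L$ is a finite sum.

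Now $R_1$ is $W$-invariant and $R_1\widehat L=R_0\ch L$ is anti-invariant. So $\widehat L$ is a finite combination of terms $\Eu(a',M')$ with $a'_1>\dots>a'_n>0$. Its unique term of maximal height is $z^a[M]$, which shows that $a_1>\dots>a_n>0$.

Conversely, assume these inequalities. Start from Lemma \ref{seed} and lower the coordinates one step at a time. We obtain a finite dimensional module $X$ with $\widehat X=\Eu(a,M)$. Let $\Eu(a',M')$ occur in the expansion of a composition factor $L'$ of $X$. Consider the product of translation functors which raises $a'_1,\dots,a'_n$ by one, in this order. It kills the terms $\Eu(a'',M'')$ with $a''\neq a'$ and is injective on the span of the others. So it does not kill $L'$, hence it does not kill $X$, and $a'=a$. All composition factors of $X$ thus have highest weight $\nu$. Since $X_\nu=M$, we get $X=L(M,\nu)$.

For $m\neq2$, induced modules are projective by Theorem \ref{IKW} and Proposition \ref{symp}. Translation functors preserve projectivity, since they have exact adjoints.
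\end{proof}

\section{Integral modules and cup diagrams}\label{S:int}

Let $m,n\ge1$. The category $\mathcal F$ of \emph{integral modules} consists of the finite dimensional weight modules whose restriction to $\Bo$ is a direct sum of integral irreducible modules.

For even $m$ we adjoin to $U$, $B$ and $\Bo$ a grouplike involution $\sigma$. It acts by $-1$ on $v_1$ and fixes the other $v_a$. So it fixes $\gamma$, anticommutes with $B_1$ and commutes with the other generators of $B$. Proposition \ref{Verma}, Proposition \ref{Hecke}, Theorem \ref{translation} and Lemma \ref{seed} hold for the extended algebras with the same proofs. Now $\det$ is the twist by $\sigma\mapsto-\sigma$. We work with the extended algebras until Section \ref{S:compare}.

\subsection{Words and diagrams}
Let $\mathbb I=\{p\in\Z+\frac m2\mid p\ge0\}$. We label an integral irreducible module by the set $\{|b_1|,\dots,|b_r|\}\subset\mathbb I$. For even $m$ and $\lambda_r\ne0$, the module is $M_\lambda\oplus M_{\bar\lambda}$. For even $m$ and $\lambda_r=0$ we need an extra sign, since $M_\lambda$ has two extensions $M_\lambda^\pm$.

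Only one of them, say $M_\lambda^+$, occurs in $V_{\bar0}^{\otimes\sum\lambda_i}$. Indeed, the eigenspace on which $(B_1,B_3,B_5,\dots)$ acts by $(0,[\lambda_1],[\lambda_2],\dots)$ involves neither $v_1$ nor $v_2$, so $\sigma$ fixes it. Hence the sign is preserved when a box is added in one of the first $r-1$ rows and, by adjunction, when it is removed. Removing the only box of row $r$ gives both signs.

The span $\mathbb E$ of the $\Eu(a,M)$ with $M$ integral has a basis consisting of those with $a_1>\dots>a_n\ge0$, where $M=M_\lambda^+$ if $a_n=0$. We record such a basis vector as a \emph{word} indexed by $\mathbb I$. The letter at $p$ is $\wl$ if $p$ occurs only among the $a_k$, and $\wg$ if it occurs only among the $|b_i|$. It is $\wx$ if $p$ occurs in both, and $\wo$ otherwise. A letter $\wg$ at $0$ carries the sign of $M$.

Let $\langle\ ,\ \rangle$ be $|W|^{-1}$ times the form for which the $z^a[M]$ with $M$ irreducible are orthonormal. Then the words are orthonormal, and $\theta_{-c}$ is adjoint to $\theta_c$. By \eqref{theta} and Lemma \ref{orth}(1), for $p>0$ the operator $\theta_{p+1/2}$ changes the letters at $p,p+1$ by
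\begin{equation}\label{regular}
\begin{gathered}
\wg\wo\mapsto\wo\wg,\qquad \wg\wx\mapsto\wx\wg,\qquad \wo\wl\mapsto\wl\wo,\qquad \wx\wl\mapsto\wl\wx,\\
\wg\wl\mapsto\wo\wx+\wx\wo,\qquad \wo\wx\mapsto\wl\wg,\qquad \wx\wo\mapsto\wl\wg.
\end{gathered}
\end{equation}
The remaining operator is $\theta_0$ for odd $m$, acting at $\frac12$, and $\theta_{1/2}$ for even $m$, acting at $0,1$:
\begin{equation}\label{special}
\begin{aligned}
\theta_0&\colon\quad \wo\mapsto\wo,\qquad \wx\mapsto-\wx,\\
\theta_{1/2}&\colon\quad \wg^\pm\wo\mapsto\wo\wg,\qquad \wg^\pm\wx\mapsto\pm\wx\wg,\qquad \wg^\pm\wl\mapsto\wo\wx\pm\wx\wo.
\end{aligned}
\end{equation}
All patterns which are not listed are sent to zero.

The \emph{core} of a word records its letters $\wl,\wg$ and their positions, but not the sign. The other positions are \emph{free}. The core $\chi$ determines the number of letters $\wx$. We have an orthogonal decomposition $\mathbb E=\bigoplus_\chi\mathbb E_\chi$, and each $\theta_c$ maps each summand into a single summand.

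\begin{definition}
A \emph{cup diagram} $C$ consists of a core, a sign if there is a letter $\wg$ at $0$, and $\ell$ non-crossing cups joining free positions. Here $\ell$ is the number of letters $\wx$ for this core. Every free position between the ends of a cup must belong to a cup. Each cup has a sign. The sign $-$ is allowed only if the cup is not nested inside another one and every free position to its left belongs to a cup. We put
\[
\pi(C)=\prod_{\text{cups }p<p'}(\wo_p\wx_{p'}\pm\wx_p\wo_{p'})\in\mathbb E,
\]
where the signs are those of the cups and all remaining free positions carry $\wo$.
\end{definition}

Thus $\langle\pi(C),\pi(C)\rangle=2^\ell$. These diagrams are a variant of those in \cite{GS}, \cite{ES}.

\begin{lem}\label{span}
The vectors $\pi(C)$ are distinct, and they span $\mathbb E$ over $\mathbb Q$.
\end{lem}
\begin{proof}
Fix the core and its sign, and number the free positions $1,2,\dots$. Words become square-free monomials of degree $\ell$ in variables $y_1,y_2,\dots$, and $\pi(C)=\prod(y_{p'}\pm y_p)$. These products are distinct.

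Let a functional $\phi$ kill all of them. Inserting a positive cup at $p,p+1$ into a diagram on the other free positions gives a diagram. By induction on $\ell$, $\phi$ kills $(y_p+y_{p+1})y_S$ for all sets $S$ of size $\ell-1$ avoiding $p,p+1$. So $\phi(y_S)=t\prod_{p\in S}(-1)^p$ for a constant $t$ and all $S$ of size $\ell$. Evaluating on $(y_2-y_1)\cdots(y_{2\ell}-y_{2\ell-1})$ gives $t=0$.
\end{proof}

By \eqref{regular}, the following two moves at adjacent positive positions take $\pi(C)$ to $\pi(C')$ by means of a single operator $\theta_c$. A \emph{slide} exchanges a core letter with a free position, which keeps its cup; it is reversed by $\theta_{-c}$. A \emph{merge} replaces $\wg\wl$ by a positive cup.

Let $\ell\ge1$. We call $C$ \emph{ordinary} if it has a positive cup which does not start at $0$ and has no cup inside it. Such a diagram arises from one with $\ell-1$ cups by a merge and slides.

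Otherwise we call $C$ \emph{extreme}. Its cups then lie side by side on the first $2\ell$ free positions. They are all negative, except that a cup starting at $0$ may have either sign. So each core has one extreme diagram for odd $m$, and two for even $m$, with orthogonal vectors. After slides we may assume that all core letters at positive positions lie to the right of the cups. By \eqref{special} we are then in one of three cases.
\begin{enumerate}
\item[(E1)] $m$ is odd. Then $\pi(C)=\theta_0\pi(C_1)$, where the ordinary diagram $C_1$ is obtained by making the first cup positive.
\item[(E2)] $m$ is even and $0$ is free. Then $\pi(C)=\theta_{1/2}\pi(C_1)$, where $C_1$ has $\wg^\pm\wl$ in place of the first cup.
\item[(E3)] $m$ is even and $0$ is not free. Then $\pi(C)+\pi(C_1)=\theta_{-1/2}\theta_{1/2}\pi(C_1)$, where the ordinary diagram $C_1$ is obtained by changing the sign at $0$ and making the first cup positive.
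\end{enumerate}

\subsection{Indecomposable projectives}

\begin{definition}
A projective module $P\in\mathcal F$ is \emph{reciprocal} if $\widehat P\in\mathbb E$ and $\dim\Hom(P,X)=\langle\widehat P,\widehat X\rangle$ for all $X\in\mathcal F$.
\end{definition}

This is the analogue of the BGG reciprocity in \cite{GS}.

\begin{thm}[Projective modules]\label{proj}
For each cup diagram $C$ there is an indecomposable reciprocal module $P(C)$ with Verma expansion $\pi(C)$. Every indecomposable projective module in $\mathcal F$ is isomorphic to exactly one $P(C)$.
\end{thm}

We need a supply of reciprocal modules to start from.

\begin{lem}\label{recip}
For integral $M$ the module $\Ind(M\boxtimes S_\mu)$ is reciprocal. Translation functors preserve reciprocal modules.
\end{lem}
\begin{proof}
For $m\ne2$ the induced module lies in $\mathcal F$ by Theorem \ref{IKW}, Proposition \ref{Verma} and Lemma \ref{orth}. Let $m=2$. Then $M\boxtimes S_\mu$ is, after forgetting $\sigma$, a summand of some $Z=V_{\bar0}^{\otimes i}\boxtimes V_{\bar1}^{\otimes j}$. Let $E_m$ act on $Z$ by zero and induce to $U$. By \eqref{leading}, the natural map from $\Ind Z$ to this Kac module is bijective. On the Kac module $B_1$ is diagonalisable, since it is so on all tensor powers of $V_{\bar0}$. So the induced module again lies in $\mathcal F$.

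Objects of $\mathcal F$ are semisimple over $\Bo\otimes\Bs$, so the induced module is projective. Its space of maps to $X$ has dimension $[X:M\boxtimes S_\mu]$. This is the coefficient of $z^{\mu+\rho}[M]$ in the anti-invariant polynomial $R_0\ch X=R_1\widehat X$, that is,
\[
\Bigl\langle\sum_w\operatorname{sgn}(w)z^{w(\mu+\rho)}[M],\ R_1\widehat X\Bigr\rangle.
\]
By Proposition \ref{Hecke}(4) the $\Lambda_i$ are self-adjoint, so $R_1^\vee$ is adjoint to $R_1$. The first claim now follows from \eqref{indhat}. The second follows from Proposition \ref{Hecke}(2) and Theorem \ref{translation}.
\end{proof}

In particular $\mathcal F$ has enough projectives. A reciprocal module is determined by its Verma expansion, since this determines its head. Two reciprocal modules with a common irreducible quotient have a common summand, so their expansions are not orthogonal. If $P\oplus P'$ and $P$ are reciprocal, or if $P'\oplus P'$ is, then so is $P'$.

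\begin{proof}[Proof of Theorem \ref{proj}]
\emph{Step 1: slides.} Suppose that $P=P(C)$ has been constructed and that $\theta_c$ performs a slide. Then $\Theta_{-c}\Theta_cP\cong P$. By adjunction $\Theta_{-c}$ kills no nonzero summand of $\Theta_cP$. So $\Theta_cP$ is indecomposable.

\emph{Step 2: merges.} Suppose that $\theta_c$ performs a merge. By \eqref{regular}, $\theta_{-c}^2\theta_c^2\pi(C)=4\pi(C)$. So $\Theta_c^2$ does not kill the head of $P$, and is injective on $\End(P)$. We now use the Hecke relation, in the spirit of \cite{CR}. Suppose that
\[
\Theta_c(f)+(x-q^{2c})\Theta_c(h)=0\qquad\text{with }f,h\in\End(P).
\]
Apply $\Theta_c$ and take the commutator with $H$. This shows that $H$ and $x_1$ commute on the image of $\Theta_c^2(h)$. By Proposition \ref{Hecke}(3) we get $h=0$, and then $f=0$. Since $\dim\End(\Theta_cP)=2\dim\End(P)$, this algebra is generated by the local algebra $\End(P)$ and a central nilpotent element. It is therefore local.

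\emph{Step 3: no cups.} Lemma \ref{seed} gives reciprocal modules for the words in which the letters $\wl$ lie far apart and far to the right. Their endomorphism algebras have dimension one. In view of Step 1, it remains to interchange adjacent letters $\wg\wl$ at positive positions. We have $\theta_c^2(\wg\wl)=2\,\wl\wg$, so $\End(\Theta_c^2P)$ has dimension $4$. By Proposition \ref{Hecke}(3), the subalgebra generated by $H$ and $x_1$ has no module of dimension one. So it is a $2\times2$ matrix algebra, and $\Theta_c^2P\cong P'\oplus P'$. The module $P'$ is the one we need.

\emph{Step 4: separation of cores.} For irreducible $L\in\mathcal F$ let $\phi_L=\langle-,\widehat L\rangle$. These functionals on $\mathbb E$ are linearly independent, since their values on \eqref{indhat} determine the characters. By Step 3, the moves above and Lemma \ref{span}, each $\mathbb E_\chi$ is spanned by expansions of reciprocal modules. If $\phi_L$ were nonzero on two different $\mathbb E_\chi$, two reciprocal modules with orthogonal expansions would have the common quotient $L$. So $\phi_L$ is nonzero on exactly one $\mathbb E_\chi$.

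We now use induction on $\ell\ge1$. Steps 1 and 2 give $P(C)$ for all ordinary diagrams with $\ell$ cups. Let $C$ be extreme, and in one of the forms (E1)--(E3).

\emph{Step 5: existence.} In the cases (E1) and (E2) we obtain a reciprocal module with expansion $\pi(C)$ by translating $P(C_1)$. In case (E3) put $T=\Theta_{-1/2}\Theta_{1/2}$. It suffices to show that $P(C_1)$ is a summand of $TP(C_1)$. The two adjunctions give natural transformations $\mathrm{id}\to T\to\mathrm{id}$. Let $\zeta$ be their composite.

Let $C_2$ have the core and the sign at $0$ of $C_1$, and the positive cups $(2,3),\dots,(2\ell,2\ell+1)$. Let $C_2'$ differ from it by the sign at $0$. Both are ordinary, and $\theta_{-1/2}\theta_{1/2}\pi(C_2)=\pi(C_2)+\pi(C_2')$. Hence the head $L$ of $P(C_2)$ occurs exactly once in $TL$. The unit $L\to TL$ is injective and the counit $TL\to L$ is surjective, so $\zeta_L\neq0$. Thus $\zeta$ is invertible on $P(C_2)$.

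The vectors $\pi(C_1)$ and $\pi(C_2)$ have exactly one word in common. So there is a nonzero map $P(C_1)\to P(C_2)$. Since $P(C_1)$ is indecomposable, $\zeta$ is invertible on it too. This gives the required splitting.

\emph{Step 6: indecomposability.} Let $P(C)$ be the module from Step 5, and let $L$ be an irreducible quotient. Let $C'\neq C$ be a diagram with the same core. We claim that $\phi_L(\pi(C'))=0$. For extreme $C'$ this holds by orthogonality. For ordinary $C'$, the module $P(C')$ would otherwise be a summand of $P(C)$. Both endomorphism algebras have dimension $2^\ell$, so the two modules would be isomorphic, contradicting $\pi(C)\neq\pi(C')$.

By Step 4 and Lemma \ref{span}, $\phi_L$ is therefore determined up to a scalar. So $L$ is unique, and $P(C)$ is a sum of copies of one indecomposable module. Verma expansions have integer coefficients, and the nonzero coefficients of $\pi(C)$ are $\pm1$. Hence there is only one copy. This completes the induction.

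Finally, each $\phi_L$ is nonzero on some $\pi(C)$, so each $L$ is the head of some $P(C)$.
\end{proof}

\subsection{Comparison with the Lie superalgebra}\label{S:compare}
We first remove $\sigma$. Let $m$ be even. By Frobenius reciprocity, the restriction of $P(C)$ to the original algebra $B$ is reciprocal. By Clifford theory it is indecomposable unless $P(C)$ is invariant under $\det$, in which case it has two summands.

Invariance means that $0$ is free and belongs to no cup. Then all cups are positive, and the restriction of $\pi(C)$ is a sum $\pi^+(C)+\pi^-(C)$ according to the sign of $\lambda_r$. Steps 1--3 can be carried out without $\sigma$, and they give reciprocal modules with expansions $\pi^\pm(C)$. These are the two summands. For every $m$, all indecomposable projective integral $B$-modules are thus reciprocal, and their Verma expansions form an explicit list which does not depend on $q$.

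\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
The arguments of this section and Lemma \ref{seed} use only the following input: the character formulas of Proposition \ref{Verma}, semisimplicity over the even part, Proposition \ref{Hecke}(2)--(4), Lemma \ref{orth}(1) and Theorem \ref{translation}.

All of these hold for rational $\operatorname{SOSp}(m|2n)$-modules, and for $\operatorname{OSp}(m|2n)$ in place of the extension by $\sigma$. There one takes parabolic Verma modules for the Levi subalgebra $\gl_1^n\oplus\so_m$. The functor $\Theta_c$ is the generalised $c$-eigenspace of $x=\Omega+\frac{d-1}2$, where $\Omega$ is the split Casimir operator. Formula \eqref{theta} follows from the eigenvalues of the Casimir element. The Hecke relation becomes $x_2=Hx_1H+H$, with $H$ the flip; compare \cite{ES2}. It again implies Proposition \ref{Hecke}(3), since $H$ is not nilpotent.

So the indecomposable projectives have the same Verma expansions in the quantum and in the classical category. The Cartan matrices agree, since both are given by $\langle\ ,\ \rangle$. The expansions are linearly independent, because the $\phi_L$ are dual to them. The multiplicity $[L:M\boxtimes S_\mu]$ equals that of the projective cover of $L$ in $\Ind(M\boxtimes S_\mu)$. It is therefore determined by \eqref{indhat}, which is the same in both settings by Lemma \ref{orth}(1). Hence the irreducible modules have the same characters, and in particular the same highest weights. This proves Theorem \ref{B}(1).

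By Kac's classification \cite{Kac}, see also \cite[Chapter 2]{CW}, the classical highest weights are the pairs $(\nu|\lambda)$ with $\nu$ a partition, $\lambda$ dominant, and $\lambda_i=0$ for $i>\nu_n$. This is the condition of Theorem \ref{A} for integral $M$. For non-integral $M$, the condition of Theorem \ref{nonint} reads $\nu_1\ge\dots\ge\nu_n\ge\lfloor m/2\rfloor$. With Remark \ref{signs}, Theorem \ref{A} follows.

The dimension formula is the limit $z\to1$ of \eqref{typical}. Finally, let $m\ne2$. Each finite dimensional weight module is a quotient of a sum of modules $\Ind(M\boxtimes S_\mu)$. By Lemma \ref{orth}, the $\Bo$-constituents of each of these are either all integral or all non-integral. So the category splits into an integral and a non-integral part. The latter is semisimple by Theorem \ref{nonint}. This proves Theorem \ref{B}(2).
\end{proof}

\end{document}
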